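\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\cC{{\mathscr C}}
\newcommand\cF{{\mathcal F}}
\newcommand\bF{{\mathbb F}}
\newcommand\bP{{\mathbb P}}
\newcommand\Ent{{\mathbb H}}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Aut}{Aut}

\title{A K\H ov\'ari--S\'os--Tur\'an theorem for counting arbitrary subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For graphs $H$ and $F$, let $ex(n,H,F)$ be the largest number of copies of $H$ in an $n$-vertex graph with no copy of $F$. For complete bipartite $F$ this function has been studied for one family of graphs $H$ at a time, such as cliques, cycles and complete bipartite graphs. We treat all graphs $H$ together. Our main results are the following.
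\begin{enumerate}
\item[(i)] For every graph $H$ of maximum degree at most $s$ we have $ex(n,H,K_{s,t})=O(n^{v(H)-e(H)/s})$. This is the right order of magnitude once $t$ exceeds a bound depending on $s$ alone. The degree condition is best possible, and the leading constant that we obtain is sharp when $t/\log n\to\infty$.
\item[(ii)] For every graph $H$, with no condition on its degrees, we determine the order of magnitude of $ex(n,H,mK_{s,t})$ when $m$ and $t$ are large. Here $mK_{s,t}$ consists of $m$ disjoint copies of $K_{s,t}$.
\item[(iii)] If $H$ is triangle-free, the upper bound in (i) holds with $K_{s,t}$ replaced by any bipartite graph whose degrees on one side are at most $s$. This extension is false for the triangle.
\item[(iv)] A graph of girth more than $2k$ has at most $n^{l/k}/(2l)$ cycles of length $l$. Hence a lower bound of Solymosi and Wong, which assumes Erd\H os's Girth Conjecture, is sharp for every even length.
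\end{enumerate}
\end{abstract}

\noindent{\bf AMS Subj.\ Class.\ (2020)}: 05C35, 05C38

\section{Introduction}

The Tur\'an number $ex(n,F)$ is the largest number of edges in an $n$-vertex graph that has no subgraph isomorphic to $F$. For bipartite $F$, the basic estimate is the following.

\begin{thm}[K\H ov\'ari, S\'os, Tur\'an \cite{KST}]\label{kst}
For $s,t\ge 2$ we have
$$ex(n,K_{s,t})\le \left(\tfrac12+o(1)\right)(t-1)^{1/s}n^{2-1/s}.$$
\end{thm}

The exponent is correct for $t>(s-1)!$ by the constructions in \cite{KRS,ARS}, and already for $t$ exponential in $s$ by a theorem of Bukh \cite{Bukh2}. The same upper bound holds for a much larger class of forbidden graphs. Call a bipartite graph \emph{$s$-bounded} if all vertices in one of its two classes have degree at most $s$.

\begin{thm}[F\"uredi \cite{Fur}; Alon, Krivelevich, Sudakov \cite{AKS}]\label{aks}
If $F$ is $s$-bounded, then $ex(n,F)=O(n^{2-1/s})$.
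\end{thm}

In this paper we extend these two theorems from counting edges to counting copies of a fixed graph.

\subsection*{Notation and definitions}

\begin{itemize}
\item We write $v(H)$, $e(H)$ and $\Delta(H)$ for the number of vertices, the number of edges and the maximum degree of $H$. We say that $H$ is \emph{$s$-degenerate} if its vertices can be ordered so that each has at most $s$ earlier neighbors.
\item An \emph{embedding} is an injective homomorphism. We write $\hom(H,G)$ and $\emb(H,G)$ for the numbers of homomorphisms and embeddings of $H$ into $G$. The number of copies of $H$ in $G$ is $\emb(H,G)/|\Aut(H)|$.
\item $C_l$ is the cycle of length $l$, and $\cC_l=\{C_3,\dots,C_l\}$.
\item $\Ent(X)$ is the Shannon entropy of a random variable $X$ with finitely many values. We use the chain rule, subadditivity and the fact that conditioning does not increase entropy. We also use that $\Ent(X)\le\log N$ if $X$ takes $N$ values, with equality for the uniform distribution.
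\item Unless stated otherwise, implied constants may depend on every parameter except $n$.
\end{itemize}

\subsection{Generalized Tur\'an problems}

Let $ex(n,H,F)$ be the largest number of copies of $H$ in an $F$-free graph on $n$ vertices. We use the same notation when a set of graphs is forbidden. Alon and Shikhelman \cite{AS} began the systematic study of this function, and $F=K_{s,t}$ was one of their main cases.

There is a natural guess for the answer in this case. By Theorem \ref{kst}, a $K_{s,t}$-free graph has edge density $O(n^{-1/s})$, and a random graph of density $n^{-1/s}$ is expected to have about
\begin{equation}\label{guess}
n^{v(H)-e(H)/s}
\end{equation}
copies of $H$. Ma, Yuan and Zhang showed that this many copies can be achieved.

\begin{thm}[Ma, Yuan, Zhang \cite{MYZ}]\label{myz}
If $t$ is sufficiently large in terms of $H$ and $s$, then $ex(n,H,K_{s,t})=\Omega(n^{v(H)-e(H)/s})$.
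\end{thm}

To our knowledge, a matching upper bound has been proved only for special graphs $H$. Alon and Shikhelman \cite{AS} proved it for cliques on at most $s+1$ vertices and for complete bipartite graphs with both classes smaller than $s$; see also \cite{MYZ,BMRS}. Gerbner and Palmer \cite{GP} treated cycles and paths when $s=2$.

When an even cycle is forbidden, Gerbner, Gy\H ori, Methuku and Vizer \cite{GGMV}, and independently Gishboliner and Shapira \cite{GS}, proved that
\begin{equation}\label{evencycles}
ex(n,C_{2l},C_{2k})=\Theta(n^l)\qquad\text{for distinct } k,l\ge2.
\end{equation}
This is again \eqref{guess}, with $s=2$. For $k>l$ and large $n$ the exact value is now known \cite{HC}; see also \cite{CD,LW}.

\subsection{Forbidding a set of cycles}

Erd\H os's Girth Conjecture for $k$ \cite{Erd} says that there are graphs of girth more than $2k$ with $\Omega(n^{1+1/k})$ edges. Among the values $k\ge2$, it is known only for $k=2,3,5$. A random graph with that many edges has about $n^{l/k}$ cycles of length $l$, and here too the random count can be achieved.

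\begin{thm}[Solymosi, Wong \cite{SW}]\label{sw}
If the Girth Conjecture holds for $k$, then $ex(n,C_l,\cC_{2k})=\Omega(n^{l/k})$ for every even $l>2k$.
\end{thm}

A matching upper bound was given in \cite{GGMV} for lengths $l$ divisible by $k+1$.

\section{Our results}

\subsection{Forbidding a complete bipartite graph}

Our main theorem shows that \eqref{guess} is the answer for every graph $H$, as soon as $s$ reaches the maximum degree of $H$.

\begin{thm}\label{main}
Let $s,t\ge2$ and let $H$ be a graph with $\Delta(H)\le s$. Then
$$ex(n,H,K_{s,t})=O\big(n^{v(H)-e(H)/s}\big).$$
If moreover $t>(s^2+1)s^{2s}$, then
$$ex(n,H,K_{s,t})=\Theta\big(n^{v(H)-e(H)/s}\big).$$
\end{thm}

In contrast with Theorem \ref{myz}, the condition on $t$ does not involve $H$. So for one fixed forbidden graph, Theorem \ref{main} gives the order of magnitude for all graphs of maximum degree at most $s$, however large they are.

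\begin{remark}
The degree condition cannot be relaxed to $\Delta(H)\le s+1$. The star on $n$ vertices is $K_{s,t}$-free and has $\Theta(n^{s+1})$ copies of $K_{1,s+1}$, whereas \eqref{guess} equals $n^{s+1-1/s}$.
\end{remark}

\subsubsection*{Asymptotic results}

The upper bound comes from a more precise statement. If no $s$ vertices of $G$ have more common neighbors than they would be expected to have in a random graph, then $G$ has asymptotically no more copies of $H$ than that random graph.

\begin{thm}\label{counting}
For every $s\ge2$ and every $s$-degenerate graph $H$ there is a constant $C$ with the following property. Let $n^{-1/s}\le p\le1$, and suppose that $M:=np^{\Delta(H)}\ge1$. Let $G$ be an $n$-vertex graph in which any $s$ distinct vertices have at most $p^sn$ common neighbors. Then
$$\emb(H,G)\le\left(1+\frac{C}{\sqrt M}\right)p^{e(H)}n^{v(H)}.$$
\end{thm}

Suppose that $\Delta(H)\le s$ and $2\le t\le n$. Taking $p^sn=t-1$ gives $M\ge t-1$, and the upper bound in Theorem \ref{main} follows. If $\Delta(H)<s$, or if $t\to\infty$, then $M\to\infty$ and we obtain
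$$ex(n,H,K_{s,t})\le(1+o(1))\frac{(t-1)^{e(H)/s}}{|\Aut(H)|}\,n^{v(H)-e(H)/s}.$$
For $H=K_2$ this is exactly Theorem \ref{kst}. When $t/\log n\to\infty$ the bound is asymptotically attained, since by Chernoff's inequality a random graph of density $(1-\varepsilon)(t/n)^{1/s}$ is then $K_{s,t}$-free with high probability.

Kohayakawa, R\"odl and Sissokho \cite{KRSi} counted triangle-free graphs in sparse graphs whose degrees and common neighborhoods are all under control. Theorem \ref{counting} gives only an upper bound, but it allows triangles and assumes nothing about sets of fewer than $s$ vertices.

\subsection{Counting graphs with larger degrees}

For an arbitrary graph $H$, put
$$\rho_s(H)=\max_{U\subseteq V(H)}\left(|U|-\frac{e(H[U])}{s}\right).$$

\begin{thm}\label{all}
For every graph $H$, all $s,t\ge2$ and all $m\ge1$ we have $ex(n,H,mK_{s,t})=O(n^{\rho_s(H)})$. If $m\ge v(H)$ and $t>(s^2+1)s^{2s}$, then
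$$ex(n,H,mK_{s,t})=\Theta\big(n^{\rho_s(H)}\big).$$
\end{thm}

\subsection{Forbidding an $s$-bounded graph}

Next we extend Theorem \ref{aks}.

\begin{thm}\label{bounded}
Let $s\ge2$, let $F$ be $s$-bounded, and let $H$ be a triangle-free graph with $\Delta(H)\le s$. Then
$$ex(n,H,F)=O\big(n^{v(H)-e(H)/s}\big).$$
\end{thm}

Even cycles are $2$-bounded, so the upper bound in \eqref{evencycles} is a special case. We deduce Theorem \ref{bounded} quickly from an inequality of Sah, Sawhney, Stoner and Zhao \cite{SSSZ}. The statement is false for $H=K_3$ (see Remark \ref{triangle}). Thus $K_{s,t}$ behaves differently from a general $s$-bounded graph once $H$ contains triangles, and Theorem \ref{main} needs a different argument.

\subsection{Forbidding a set of cycles}

Finally, we remove the divisibility condition from the upper bound in \cite{GGMV}.

\begin{thm}\label{girth}
For all $k\ge2$, $l>2k$ and $n\ge1$ we have
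$$ex(n,C_l,\cC_{2k})\le\frac{n^{l/k}}{2l}.$$
\end{thm}

Together with Theorem \ref{sw}, this gives $ex(n,C_l,\cC_{2k})=\Theta(n^{l/k})$ for every even $l>2k$ when $k=2,3,5$. For other $k$ the lower bound remains conditional, as we make no progress on the Girth Conjecture itself.

\bigskip

\textbf{Structure of the paper:} Section 3 contains the proof of Theorem \ref{counting}, and hence of the upper bound in Theorem \ref{main}. Section 4 gives the construction for the lower bound. Theorems \ref{all} and \ref{bounded} are proved in Section 5, and Theorem \ref{girth} in Section 6. Section 7 lists some open questions.

\section{Maximum number of $H$'s in a $K_{s,t}$-free graph}

We would like to embed $H$ one vertex at a time, and to argue that a vertex with $j$ embedded neighbors has about $p^jn$ possible images. This is false in general, because $j<s$ vertices can have almost $n$ common neighbors. We show that it becomes true on average, in the sense of entropy, after a negligible set of embeddings has been discarded.

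Like Alon and Shikhelman in their count of cliques \cite{AS}, we use that fixing $i$ neighbors of a vertex turns the condition on $s$-sets into a condition on $(s-i)$-sets.

\subsection{Basic lemmas}

Let $K>0$. A family $\cF$ of embeddings of $H$ into $G$ is \emph{$K$-flexible} if, for every $\varphi\in\cF$ and every $u\in V(H)$, at least $K$ members of $\cF$ agree with $\varphi$ on $V(H)\setminus\{u\}$. The empty family is $K$-flexible. By convention, the graph with no vertices has one embedding into $G$.

\begin{lemma}\label{clean}
There is a $K$-flexible family $\cF$ of embeddings of $H$ into $G$ such that
$$\emb(H,G)\le|\cF|+K\sum_{u\in V(H)}\emb(H-u,G).$$
\end{lemma}

\begin{proof}
Start with the family of all embeddings. Suppose that, for some $u$, an embedding $\psi$ of $H-u$ has at least one but fewer than $K$ extensions in the current family. Then discard all these extensions, and repeat as long as possible. Each pair $(u,\psi)$ is used at most once, and the final family is $K$-flexible.
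\end{proof}

The next lemma is an entropy form of Theorem \ref{kst}. Its proof requires several samples of a random variable that are always distinct, have exactly the right distribution, and are nearly independent.

\begin{lemma}\label{step}
Let $1\le m\le s$, $K\ge2s^2$ and $L\ge1$. Put $\beta=1-s^2/K$ and $\lambda=\log(L/\beta)$. Let $X$ and $Y$ be random variables with finitely many values such that

\textbf{(i)} $\Pr(Y=y\mid X=x)\le1/K$ for all $y$ and all $x$ with $\Pr(X=x)>0$, and

\textbf{(ii)} for any distinct $y_1,\dots,y_m$, at most $L$ values $x$ satisfy $\Pr(X=x,Y=y_i)>0$ for all $i$.

\smallskip\noindent Then
$$\Ent(X\mid Y)-\lambda\le\frac{m-1}{m}\big(\Ent(X)-\lambda\big).$$
\end{lemma}

\begin{proof}
For each value $x$ of $X$, partition the circle $\mathbb R/\mathbb Z$ into half-open arcs $I_{x,y}$ of lengths $\Pr(Y=y\mid X=x)$. Let $\Omega\subseteq(\mathbb R/\mathbb Z)^m$ be the set of $m$-tuples whose entries are at pairwise distance at least $1/K$. The measure of $\Omega$ is at least $1-\binom m2\frac2K\ge\beta$.

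Choose $(\theta_1,\dots,\theta_m)$ uniformly from $\Omega$, independently of $X$, and let $Y_i$ be the value $y$ for which $\theta_i\in I_{X,y}$. The set $\Omega$ is invariant under rotating all entries by the same amount, so each $\theta_i$ is uniform on the circle. Hence $(X,Y_i)$ has the same distribution as $(X,Y)$.

By \textbf{(i)}, two points of one arc are at distance less than $1/K$, so $Y_1,\dots,Y_m$ are distinct. By \textbf{(ii)}, they leave at most $L$ possibilities for $X$. Therefore
\begin{equation}\label{up}
\Ent(X,Y_1,\dots,Y_m)\le m\Ent(Y)+\log L.
\end{equation}
On the other hand, the density of $(\theta_1,\dots,\theta_m)$ is at most $1/\beta$, so
$$\Pr(Y_1=y_1,\dots,Y_m=y_m\mid X=x)\le\frac1\beta\prod_{i=1}^m\Pr(Y=y_i\mid X=x).$$
Take logarithms and average over the distribution of $(X,Y_1,\dots,Y_m)$. Since each $(X,Y_i)$ is distributed as $(X,Y)$, this gives
\begin{equation}\label{down}
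\Ent(Y_1,\dots,Y_m\mid X)\ge m\Ent(Y\mid X)+\log\beta.
\end{equation}
By \eqref{up}, \eqref{down} and the chain rule,
$$\Ent(X)-\lambda\le m\big(\Ent(Y)-\Ent(Y\mid X)\big)=m\big(\Ent(X)-\Ent(X\mid Y)\big).$$
This rearranges to the stated inequality.
\end{proof}

\begin{lemma}\label{flex}
Let $H$ be $s$-degenerate, let $n^{-1/s}\le p\le1$, and let $G$ be an $n$-vertex graph in which any $s$ distinct vertices have at most $p^sn$ common neighbors. If $K\ge2s^2$, then every $K$-flexible family $\cF$ of embeddings of $H$ into $G$ satisfies
$$|\cF|\le\left(1-\frac{s^2}{K}\right)^{-e(H)/s}p^{e(H)}n^{v(H)}.$$
\end{lemma}

\begin{proof}
We may assume that $\cF$ is nonempty. Put $L=p^sn$, and define $\beta$ and $\lambda$ as in Lemma \ref{step}. Choose a member of $\cF$ uniformly at random, and let $X_u$ be the image of $u\in V(H)$.

By flexibility, given the images of all vertices other than $u$, the variable $X_u$ is uniform on a set of at least $K$ vertices. Averaging, we find that for every $A\subseteq V(H)\setminus\{u\}$ and every $y\in V(G)$,
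\begin{equation}\label{spread}
\Pr\big(X_u=y\mid (X_a)_{a\in A}\big)\le 1/K.
\end{equation}

\begin{claim}\label{vertex}
If $u_1,\dots,u_j$ are distinct neighbors of $v$ in $H$ and $0\le j\le s$, then
$$\Ent(X_v\mid X_{u_1},\dots,X_{u_j})\le\log n+j\log p-\frac js\log\beta.$$
\end{claim}

\begin{proof}
Write $h_i=\Ent(X_v\mid X_{u_1},\dots,X_{u_i})$. Fix $1\le i\le j$, and condition on an event
$$X_{u_1}=z_1,\quad\dots,\quad X_{u_{i-1}}=z_{i-1}$$
of positive probability. We apply Lemma \ref{step} to the conditional distribution of $X=X_v$ and $Y=X_{u_i}$, with $m=s-i+1$.

Condition \textbf{(i)} is \eqref{spread} with $u=u_i$ and $A=\{v,u_1,\dots,u_{i-1}\}$. For \textbf{(ii)}, let $y_1,\dots,y_m$ be distinct possible values of $Y$. Members of $\cF$ are injective, so $z_1,\dots,z_{i-1},y_1,\dots,y_m$ are $s$ distinct vertices of $G$. A value of $X$ that can occur together with each of $y_1,\dots,y_m$ is adjacent to all these $s$ vertices. Hence there are at most $L$ such values.

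Averaging the conclusion of Lemma \ref{step} over $z_1,\dots,z_{i-1}$ gives
$$h_i-\lambda\le\frac{s-i}{s-i+1}\,(h_{i-1}-\lambda).$$
The factors are nonnegative and their product telescopes, so $h_j-\lambda\le(1-j/s)(h_0-\lambda)$. The claim follows from $h_0\le\log n$ and $\lambda=\log n+s\log p-\log\beta$.
\end{proof}

Order $V(H)$ so that each vertex $v$ has $j_v\le s$ earlier neighbors. Then $\sum_vj_v=e(H)$. Apply the chain rule in this order, and in each term condition only on the earlier neighbors. By Claim \ref{vertex},
$$\log|\cF|=\Ent\big((X_v)_{v\in V(H)}\big)\le v(H)\log n+e(H)\log p-\frac{e(H)}{s}\log\beta.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{counting}: Counting with bounded common neighborhoods}

For an induced subgraph $J$ of $H$, put $\mu(J)=p^{e(J)}n^{v(J)}$. If $u$ has degree $d$ in $J$, then $d\le\Delta(H)$, so
\begin{equation}\label{delete}
\mu(J-u)=\frac{\mu(J)}{np^d}\le\frac{\mu(J)}{M}.
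\end{equation}
The graph $J$ is $s$-degenerate. Thus Lemmas \ref{clean} and \ref{flex} show that for every $K\ge2s^2$,
\begin{equation}\label{rec}
\emb(J,G)\le\left(1-\frac{s^2}{K}\right)^{-e(J)/s}\mu(J)+K\sum_{u\in V(J)}\emb(J-u,G).
\end{equation}

First take $K=2s^2$. As $M\ge1$, induction on $v(J)$ using \eqref{delete} and \eqref{rec} gives a constant $C_1=C_1(H,s)$ such that $\emb(J,G)\le C_1\mu(J)$ for every induced subgraph $J$ of $H$.

Now apply \eqref{rec} to $J=H$ with $K=2s^2\sqrt M$. Using \eqref{delete} again, we get
$$\frac{\emb(H,G)}{\mu(H)}\le\left(1-\frac1{2\sqrt M}\right)^{-e(H)/s}+\frac{2s^2v(H)C_1}{\sqrt M}\le1+\frac{C}{\sqrt M},$$
where $C$ depends only on $H$ and $s$. \qed

\section{Constructing $K_{s,t}$-free graphs with many copies of $H$}

In this section we prove the lower bound in Theorem \ref{main}, which reads as follows.

\begin{thm*}
Let $s\ge2$, $t>(s^2+1)s^{2s}$ and $\Delta(H)\le s$. Then $ex(n,H,K_{s,t})=\Omega(n^{v(H)-e(H)/s})$.
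\end{thm*}

The idea of defining a $K_{s,t}$-free graph by a generic or random polynomial is due to Blagojevi\'c, Bukh and Karasev \cite{BBK} and Bukh \cite{Bukh1}. It also underlies Theorem \ref{myz}. To make $t$ independent of $H$, we fix the polynomials before looking at $H$. We then find one copy of $H$ over an algebraically closed field, and a dimension bound turns it into many copies.

Let $\bF$ be the algebraic closure of $\bF_2$, and let $\bP^s$ be the $s$-dimensional projective space over $\bF$. Besides counting dimensions of constructible sets by fibers, we use the following standard facts. The first three can be found in \cite{Har}.

\begin{enumerate}
\item[(A1)] Every form has a zero on every closed subset of $\bP^s$ of positive dimension. The common zero set of $j\le s$ forms in $\bP^s$ is nonempty and has dimension at least $s-j$. (All our forms have positive degree.)
\item[(A2)] If $s$ forms of degree $d$ have finitely many common zeros in $\bP^s$, then they have at most $d^s$.
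\item[(A3)] Every irreducible component of the common zero set of $e$ multihomogeneous polynomials in $(\bP^s)^v$ has dimension at least $sv-e$.
\item[(A4)] (Lang and Weil \cite{LWe}.) Let $Z$ be an irreducible quasi-projective variety of dimension $D$ over $\bF$, defined over the finite field $\bF_{q_0}$. Then $Z$ has $(1+o(1))q^D$ points over $\bF_q$ as $q\to\infty$ through the powers of $q_0$.
\end{enumerate}

We also use that any $d+1$ or fewer distinct points of $\bP^s$ impose independent conditions on forms of degree $d$. Indeed, for each of the points there is a product of $d$ linear forms that vanishes at all the others but not at that point.

Put $c=s^2+1$ and $d=s^2$. For $1\le a<b\le c$, let $f_{ab}(x,y)$ be a polynomial over $\bF$ in two sets of $s+1$ variables, homogeneous of degree $d$ in each set, and put $f_{ba}(y,x)=f_{ab}(x,y)$. Let $S$ be the vector space of all such systems $f=(f_{ab})$.

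Each $f\in S$ defines an infinite graph $\Gamma$ on $\{1,\dots,c\}\times\bP^s$, in which $(a,x)$ and $(b,y)$ are adjacent if $a\ne b$ and $f_{ab}(x,y)=0$. We call $a$ the \emph{color} of $(a,x)$.

\begin{claim}\label{generic}
There is an $f\in S$ for which any $s$ distinct vertices of $\Gamma$ have at most $cd^s$ common neighbors.
\end{claim}

\begin{proof}
Let $W$ be the space of forms of degree $d$ on $\bP^s$. Let $B\subseteq W^s$ be the constructible set of tuples with infinitely many common zeros. We first show that $B$ has codimension at least $d+1$.

For $(g_1,\dots,g_s)\in B$, let $Z_i$ be the common zero set of $g_1,\dots,g_i$, with $Z_0=\bP^s$. There is a smallest $i\ge1$ with $\dim Z_i>s-i$, and this index divides $B$ into constructible sets $B_1,\dots,B_s$. For a tuple in $B_i$ we have $\dim Z_i=\dim Z_{i-1}=s-i+1\ge1$. So $g_i$ vanishes on an infinite irreducible component of $Z_{i-1}$, which imposes at least $d+1$ independent linear conditions. Thus, once the other forms are fixed, $g_i$ lies in a finite union of subspaces of codimension at least $d+1$. It follows that each $B_i$ has codimension at least $d+1$.

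Now fix colors $a_1,\dots,a_s$ and a color $b$ different from all of them. Let $T\subseteq(\bP^s)^s$ be the open set of tuples $(x_1,\dots,x_s)$ for which the vertices $(a_i,x_i)$ are distinct. For a tuple in $T$, with homogeneous coordinates chosen, consider the linear map
$$S\to W^s,\qquad f\mapsto\big(f_{a_1b}(x_1,\cdot),\dots,f_{a_sb}(x_s,\cdot)\big).$$
This map is surjective. Indeed, different colors $a_i$ involve different polynomials, and the at most $s\le d+1$ points $x_i$ that share a color are distinct.

Hence, for each tuple in $T$, the systems $f$ for which these $s$ vertices have infinitely many common neighbors of color $b$ form a set of codimension at least $d+1$ in $S$. Since $\dim T=s^2<d+1$, the union of these sets over $T$ lies in a proper closed subset of $S$.

There are finitely many choices of colors, so some $f$ lies outside all these closed subsets. For this $f$, any $s$ distinct vertices have finitely many common neighbors of each color (and none of a color that one of them has). By (A2), they have at most $d^s$ of each color.
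\end{proof}

Fix such an $f$. Since $t>cd^s$, the graph $\Gamma$ is $K_{s,t}$-free.

At most $s^2$ vertices of $H$ are at distance $1$ or $2$ from any given vertex. So we can choose a coloring $\kappa:V(H)\to\{1,\dots,c\}$ in which vertices at distance $1$ or $2$ receive different colors. Call an embedding of an induced subgraph of $H$ into $\Gamma$ \emph{good} if it maps every vertex $u$ to a vertex of color $\kappa(u)$.

\begin{claim}\label{one}
Every induced subgraph $J$ of $H$ has a good embedding.
\end{claim}

\begin{proof}
We use induction on $v(J)$, the case $v(J)=0$ being trivial. Let $v\in V(J)$, and let $\varphi$ be a good embedding of $J-v$. Call the vertices in its image \emph{used}.

\smallskip
\textbf{Case 1.} The vertex $v$ has fewer than $s$ neighbors in $J$.

By (A1), the images of these neighbors have infinitely many common neighbors of color $\kappa(v)$. Map $v$ to an unused one.

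\smallskip
\textbf{Case 2.} The vertex $v$ has exactly $s$ neighbors $u_1,\dots,u_s$ in $J$.

We choose the image of $v$ together with a new image of $u_1$. Let $Y$ be the set of vertices of color $\kappa(v)$ adjacent to all of $\varphi(u_2),\dots,\varphi(u_s)$. Let $X$ be the set of vertices of color $\kappa(u_1)$ adjacent to the images of all neighbors of $u_1$ in $J-v$. Each of $X$ and $Y$ is defined by at most $s-1$ forms, so both have positive dimension. By (A1), every vertex of $Y$ has a neighbor in $X$.

By the choice of $\kappa$, a vertex of color $\kappa(u_1)$ is distinct from $\varphi(u_2),\dots,\varphi(u_s)$. By Claim \ref{generic} it therefore has only finitely many neighbors in $Y$. As $Y$ is infinite, some unused $y\in Y$ is adjacent to no used vertex of color $\kappa(u_1)$. Let $x\in X$ be a neighbor of $y$. Then $x$ is unused as well. Map $u_1$ to $x$ and $v$ to $y$, and keep all other images. This is a good embedding of $J$.
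\end{proof}

Consider the set of points $(x_u)_{u\in V(H)}\in(\bP^s)^{v(H)}$ that satisfy
$$f_{\kappa(u)\kappa(w)}(x_u,x_w)=0\qquad\text{for all }uw\in E(H).$$
The good embeddings of $H$ correspond to an open subset of this set, which is nonempty by Claim \ref{one}. Let $Z$ be an irreducible component of that open subset. By (A3), $\dim Z\ge sv(H)-e(H)$.

Choose $q_0$ so that $Z$ is defined over $\bF_{q_0}$. For large $n$, let $q$ be the largest power of $q_0$ with $2cq^s\le n$, so that $q=\Theta(n^{1/s})$. The vertices $(a,x)$ with $x$ defined over $\bF_q$ induce a $K_{s,t}$-free subgraph of $\Gamma$ on at most $2cq^s$ vertices. Add isolated vertices to obtain a graph $G$ on $n$ vertices. By (A4),
$$\emb(H,G)\ge(1+o(1))\,q^{sv(H)-e(H)}=\Omega\big(n^{v(H)-e(H)/s}\big).$$
This completes the proof of Theorem \ref{main}. \qed

\section{Forbidding other bipartite graphs}

\subsection{Proof of Theorem \ref{all}: Forbidding disjoint copies of $K_{s,t}$}

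We first prove the upper bound for $m=1$, by induction on $v(H)$. If $\Delta(H)\le s$, it follows from Theorem \ref{main}. Otherwise let $u$ have degree more than $s$. In a $K_{s,t}$-free graph, an embedding of $H-u$ has at most $t-1$ extensions to $H$. Since $\rho_s(H-u)\le\rho_s(H)$, the bound follows.

The passage from one forbidden copy to several is as in the work of Gerbner, Methuku and Vizer \cite{GMV}. Let $G$ be $mK_{s,t}$-free, and let $R$ be the vertex set of a maximal collection of disjoint copies of $K_{s,t}$ in $G$. Then $|R|<m(s+t)$ and $G-R$ is $K_{s,t}$-free. Classify the embeddings of $H$ by the set $U$ of vertices mapped outside $R$. This gives
$$\emb(H,G)\le\sum_{U\subseteq V(H)}\big(m(s+t)\big)^{v(H)-|U|}\,\emb(H[U],G-R)=O\big(n^{\rho_s(H)}\big).$$

For the lower bound, let $U$ attain the maximum in the definition of $\rho_s(H)$. Then $U$ is nonempty. Also $\Delta(H[U])\le s$, since deleting a vertex of larger degree would increase $|U|-e(H[U])/s$. Put $r=v(H)-|U|<m$.

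By Theorem \ref{main}, some $K_{s,t}$-free graph on $n-r$ vertices admits $\Omega(n^{\rho_s(H)})$ embeddings of $H[U]$. Add $r$ new vertices, adjacent to each other and to all old vertices. Each of these embeddings extends to an embedding of $H$. Every copy of $K_{s,t}$ contains a new vertex, so there are no $m$ disjoint copies. \qed

\subsection{Proof of Theorem \ref{bounded}: Forbidding an $s$-bounded graph}

We use the following reverse Sidorenko inequality.

\begin{thm}[Sah, Sawhney, Stoner, Zhao \cite{SSSZ}]\label{sssz}
Let $H$ be a triangle-free graph without isolated vertices, and let $d_u$ denote the degree of $u$ in $H$. Then for every graph $G$,
$$\hom(H,G)\le\prod_{uw\in E(H)}\hom(K_{d_u,d_w},G)^{1/(d_ud_w)}.$$
\end{thm}

Let $G$ be an $F$-free graph on $n$ vertices, and put $h=\max\{v(F),s\}$. The next claim is proved by the counting that underlies dependent random choice, as in \cite{AKS}.

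\begin{claim}\label{kss}
We have $\hom(K_{s,s},G)\le2h^{2s}n^s$.
\end{claim}

\begin{proof}
Call an $s$-set of vertices \emph{light} if it has fewer than $h$ common neighbors. Every $h$-set contains a light $s$-set. Otherwise we could place one class of $F$ in the $h$-set, and then greedily embed the other class, whose vertices have degree at most $s$. By double counting, a set of $N\ge h$ vertices therefore contains at least $\binom Ns/\binom hs\ge(N/h)^s$ light $s$-sets.

For $x\in V(G)^s$, let $N(x)$ be the set of common neighbors of the entries of $x$, and let $\ell(x)$ be the number of light $s$-sets in $N(x)$. We have shown that $|N(x)|^s\le h^s(1+\ell(x))$. A light set lies in $N(x)$ for fewer than $h^s$ tuples $x$, so $\sum_x\ell(x)\le h^sn^s$. Hence
$$\hom(K_{s,s},G)=\sum_x|N(x)|^s\le h^sn^s+h^{2s}n^s.\qedhere$$
\end{proof}

Write $\tau(a,b)=\hom(K_{a,b},G)/n^{a+b}$ and $p=\tau(s,s)^{1/s^2}$. By Claim \ref{kss}, $p=O(n^{-1/s})$. Note that $\tau(a,b)=\tau(b,a)$ is the average of $(|N(x)|/n)^b$ over $x\in V(G)^a$. So for $a,b\le s$, two applications of the power mean inequality give
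$$\tau(a,b)\le\tau(a,s)^{b/s}\le\tau(s,s)^{ab/s^2}=p^{ab}.$$
Each isolated vertex of $H$ multiplies $\hom(H,G)$ by $n$, so we may assume that there are none. Then Theorem \ref{sssz} yields
$$\hom(H,G)\le\prod_{uw\in E(H)}p\,n^{1/d_u+1/d_w}=p^{e(H)}n^{v(H)}=O\big(n^{v(H)-e(H)/s}\big).\eqno\qed$$

\begin{remark}\label{triangle}
Theorem \ref{bounded} fails for $H=K_3$ and $s=2$. Let $F$ be obtained from $K_4$ by replacing every edge with three internally disjoint paths of length two. This graph is $2$-bounded. Coulter, Matthews and Timmons \cite{CMT} constructed tripartite graphs with $\Omega(n^{5/3})$ triangles and no $C_4$ between any two classes. In such a graph two vertices of the same class have at most two common neighbors. Among any four vertices two lie in the same class, so the graph is $F$-free. Thus $ex(n,K_3,F)$ is not $O(n^{3/2})$.
\end{remark}

\section{Counting cycles in graphs of given girth}

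Here we prove Theorem \ref{girth}. The argument resembles the proofs of the Moore bound for irregular graphs in \cite{AHL,BR}, with a random cycle in place of a random walk.

\begin{proof}[Proof of Theorem \ref{girth}]
Let $G$ be an $n$-vertex graph of girth more than $2k$ that contains a $C_l$. Any two vertices of $G$ are joined by at most one path of length $k$.

Let $(X_0,\dots,X_{l-1})$ be a uniformly random embedding of $C_l$, with the vertices listed in cyclic order. Put $\delta_i=\Ent(X_i\mid X_0,\dots,X_{i-1})$. The distribution is invariant under rotation, so for $1\le i\le l-2$,
$$\delta_{i+1}\le\Ent(X_{i+1}\mid X_1,\dots,X_i)=\delta_i.$$
Since $X_0$ and $X_k$ determine $X_1,\dots,X_{k-1}$, we have
$$\delta_1+\dots+\delta_k=\Ent(X_k\mid X_0)\le\log n.$$
Hence $\delta_i\le\frac1k\log n$ for all $i\ge k$. Finally, $X_{l-k}$ and $X_0$ determine $X_{l-k+1},\dots,X_{l-1}$, so
$$\log\emb(C_l,G)=\Ent(X_0)+\sum_{i=1}^k\delta_i+\sum_{i=k+1}^{l-k}\delta_i\le2\log n+\frac{l-2k}{k}\log n=\frac lk\log n.$$
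Each copy of $C_l$ corresponds to $2l$ embeddings, and the theorem follows.
\end{proof}

\section{Concluding remarks and questions}

$\bullet$ When $\Delta(H)>s$, we do not determine $ex(n,H,K_{s,t})$. Theorem \ref{all} gives the upper bound $O(n^{\rho_s(H)})$, but its lower bound adds vertices adjacent to everything, and these usually create a $K_{s,t}$. Since Lemma \ref{flex} holds for all $s$-degenerate graphs, the following seems to be the natural next case.

\begin{question}
What is the order of magnitude of $ex(n,H,K_{s,t})$ when $H$ is $s$-degenerate and $t$ is large?
\end{question}

$\bullet$ We have not tried to optimize the bound on $t$ in Theorem \ref{main}. For certain graphs $H$, the projective norm graphs show that $t>(s-1)!$ is enough \cite{AS,BMRS}.

\begin{question}
Is $ex(n,H,K_{s,t})=\Theta(n^{v(H)-e(H)/s})$ for every $H$ with $\Delta(H)<s$ and every $t>(s-1)!$?
\end{question}

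$\bullet$ Remark \ref{triangle} shows that \eqref{guess} can be exceeded when a general $s$-bounded graph is forbidden.

\begin{question}
Given a graph $H$ that contains a triangle, what is the infimum of all $\gamma$ such that $ex(n,H,F)=O(n^\gamma)$ for every $s$-bounded graph $F$?
\end{question}

\end{document}
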